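\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
    \newtheorem{thm}{Theorem}
    \newtheorem{lem}[thm]{Lemma}
    \newtheorem{prop}[thm]{Proposition}
    \newtheorem{fact}[thm]{Fact}
    \newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
    \newtheorem{defn}[thm]{Definition}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\maj}{maj}

\title[$n$-permutability and idempotent varieties]
{Congruence $n$-permutability is prime among idempotent varieties exactly when $n\leq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Opr\v{s}al asked whether the interpretability join of two idempotent
varieties can be congruence $n$-permutable when neither of the two varieties
is. We show that this is impossible for $n=3$ and $n=4$, and that it happens
for every $n\geq 5$, even with finitely generated varieties.
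\end{abstract}

\maketitle

\section{When is a join of varieties $n$-permutable?}

Let $\V$ and $\W$ be varieties in disjoint signatures. Their \emph{join}
$\V\vee\W$ is the variety defined by the identities of $\V$ together with
those of $\W$; this is the join in the lattice of interpretability types
\cite{GT84}. A variety is \emph{idempotent} iff all its operations satisfy
$f(x,\ldots,x)\approx x$. It is \emph{$n$-permutable} iff any two congruences
$\alpha,\beta$ of any of its members satisfy
$\alpha\circ\beta\circ\alpha\circ\cdots=\beta\circ\alpha\circ\beta\circ\cdots$,
with $n$ factors on each side. We call $n$-permutability \emph{prime} in a
class of varieties iff the join of two members of the class is $n$-permutable
only if one of them is.

Garcia and Taylor \cite{GT84} conjectured that $2$-permutability is prime in
the class of all varieties. After an unpublished proof by Tschantz, this was
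established by Gyenizse, Mar\'oti and Z\'adori \cite{GMZ22}. The same authors
showed that for $n\geq 5$, $n$-permutability is not prime in that class
\cite{GMZ20}. Their example has no idempotent analogue: its two varieties are
not $n$-permutable for any $n$, and for idempotent varieties this property
passes to the join by a theorem of Valeriote and Willard \cite{VW14}.
Congruence modularity \cite{Opr18} and having a cube term of a given
dimension \cite{KS17,Opr18} are prime among idempotent varieties as well.

Opr\v{s}al proved that $n$-permutability is prime, for each $n$, among
varieties defined by linear identities. He asked whether the same holds among
idempotent varieties for a given $n>2$ \cite[Problem 1.6]{Opr18}. Chicco
\cite{Chi19} gave a positive answer for $n=3$ and locally finite varieties,
and to our knowledge no other case has been decided. We answer the question
for all $n$.

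\begin{thm}\label{THM:main}
Let $n\geq 2$. Then $n$-permutability is prime among idempotent varieties iff
$n\leq 4$. For every $n\geq 5$ there is a finite idempotent algebra whose
variety is not $n$-permutable, but has an $n$-permutable join with every
variety that has a majority term.
\end{thm}

Distributive lattices have a majority term and are not $n$-permutable for
any $n$. So for $n\geq 5$, primeness already fails for two finitely generated
idempotent varieties.

The counterexamples use a device from Pinsker's embedding of algebraic
lattices into the clone lattice \cite{Pin07}. There an inequality
$p\leq q_1\vee q_2$ is encoded by a guarded operation. It returns $\phi_p(x)$
when it is given $x$ and the two keys $\phi_{q_1}(x),\phi_{q_2}(x)$, and it
returns a useless value otherwise. Our identity \eqref{EQ:gate} describes an
operation of this kind. We arrange that the first variety cannot bring the
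keys together in one element, whereas a majority operation can. Using a
majority operation to supply a missing middle element is an idea from
\cite{GMZ20}. The positive half of the theorem is proved differently. It
extends the maximality argument by which Kearnes and Szendrei \cite{KS17}
construct compatible crosses, and it adapts the symmetric power construction
of \cite{GMZ22}.

\subsection{Notation}
We write $k=n-1$ throughout, and use the same letter for an algebra and its
universe. For a binary relation $S$ and a set $X$, we write $S[X]$ for the
image of $X$ under $S$, and $S[a]$ for $S[\{a\}]$. Given a variety, $F$
denotes its free algebra on $\{x,y\}$, and $R$ the subuniverse of $F^2$
generated by $(x,x)$, $(x,y)$ and $(y,y)$. We also write $a\to b$ for
$(a,b)\in R$. For $a,u,v\in F$, the element $a(u,v)$ is the image of $a$ under
the endomorphism sending $x$ to $u$ and $y$ to $v$. The symbols $\wedge$ and
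$\vee$, when applied to elements, refer to the finite lattices introduced
below.

\section{Proof of the theorem}

The elements of $R$ are the pairs $(t(x,x,y),t(x,y,y))$, where $t$ is a
ternary term. The criterion of Hagemann and Mitschke \cite{HM73} can therefore
be stated as follows.

\begin{fact}\label{FACT:HM}
A variety is $(k+1)$-permutable iff it has terms $t_1,\ldots,t_k$ with
$y\approx t_1(x,x,y)$, $t_i(x,y,y)\approx t_{i+1}(x,x,y)$ for $1\leq i<k$, and
$t_k(x,y,y)\approx x$. Equivalently, $R$ contains a path of length $k$ from
$y$ to $x$.
\end{fact}

\begin{defn}
An \emph{obstacle of length $k$} in $\V$ consists of algebras
$A_0,\ldots,A_k\in\V$, elements $x_i,y_i\in A_i$, and subuniverses $R_i$ of
$A_{i-1}\times A_i$ for $1\leq i\leq k$, such that $R_i$ contains
$(x_{i-1},x_i)$, $(x_{i-1},y_i)$ and $(y_{i-1},y_i)$, while
$(y_0,x_k)\notin R_1\circ\cdots\circ R_k$.
\end{defn}

\begin{lem}\label{LEM:obstacle}
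A variety with an obstacle of length $k$ is not $(k+1)$-permutable.
\end{lem}
\begin{proof}
Given terms as in Fact \ref{FACT:HM}, set $z_0=y_0$ and
$z_i=t_i(x_i,y_i,y_i)$. Then $z_{i-1}=t_i(x_{i-1},x_{i-1},y_{i-1})$, so
$(z_{i-1},z_i)\in R_i$ for all $i$. Since $z_k=x_k$, this is a contradiction.
\end{proof}

\subsection{The case $n\geq 5$}
Write $k=2r+m$ with $m\in\{2,3\}$; since $k\geq 4$, we have $r\geq 1$. Take
binary symbols $l_1,l_2$, ternary symbols $p_1,\ldots,p_r$ and
$e^1_{ij},\ldots,e^m_{ij}$ for $i,j\in\{1,2\}$, and a $4$-ary symbol $g$. Let
$\Sigma$ say that all these operations are idempotent and that
\begin{gather}
p_1(x,x,y)\approx y,\qquad p_s(x,y,y)\approx p_{s+1}(x,x,y)\quad(1\leq s<r),
    \label{EQ:p}\\[1mm]
\begin{gathered}
e^1_{ij}(x,x,y)\approx l_i(x,y),\qquad e^m_{ij}(x,y,y)\approx l_j(y,x),\\
e^s_{ij}(x,y,y)\approx e^{s+1}_{ij}(x,x,y)\quad(1\leq s<m),
\end{gathered}\label{EQ:e}\\[1mm]
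g(l_1(x,y),l_2(x,y),x,y)\approx p_r(x,y,y),\label{EQ:gate}\\[1mm]
g(z,z,x,y)\approx g(z,z,y,x).\label{EQ:diag}
\end{gather}

\begin{lem}\label{LEM:join}
A variety which satisfies $\Sigma$ and has a majority term $\maj$ is
$(k+1)$-permutable.
\end{lem}
\begin{proof}
By \eqref{EQ:p} there is a path of length $r$ from $y$ to $p_r(x,y,y)$. Since
$p_s(y,x,x)\to p_s(y,y,x)$, the same identities give a path of length $r$ from
$p_r(y,x,x)$ to $x$. It remains to get from $p_r(x,y,y)$ to $p_r(y,x,x)$ in
$m$ steps.

Put $a_i=l_i(x,y)$ and $b_j=l_j(y,x)$. Idempotence gives $a_i\to y$ and
$x\to b_j$, and \eqref{EQ:e} gives paths
$a_i\to c^1_{ij}\to\cdots\to c^{m-1}_{ij}\to b_j$. For $1\leq s<m$ set
$$
d^s_j=\maj(c^s_{1j},c^s_{2j},y),\qquad z^s=\maj(d^s_1,d^s_2,x).
$$
For all $i,j$ we obtain first
$$
a_i=\maj(a_1,a_2,a_i)\to d^1_j\to\cdots\to d^{m-1}_j\to\maj(b_j,b_j,y)=b_j,
$$
and then
$$
a_i=\maj(a_i,a_i,x)\to z^1\to\cdots\to z^{m-1}\to\maj(b_1,b_2,b_j)=b_j.
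$$
Hence, by \eqref{EQ:gate} and \eqref{EQ:diag},
\begin{align*}
p_r(x,y,y)&=g(a_1,a_2,x,y)\to g(z^1,z^1,x,y)\to\cdots\to g(z^{m-1},z^{m-1},x,y)\\
&=g(z^{m-1},z^{m-1},y,x)\to g(b_1,b_2,y,x)=p_r(y,x,x),
\end{align*}
which is a path of length $m$.
\end{proof}

We now build an obstacle of length $k$ from finite models of $\Sigma$. Let
$D=\{0,\lambda_1,\lambda_2,1\}$ be the four-element Boolean lattice; its atoms
$\lambda_1,\lambda_2$ will be the keys. Define algebras $C_0,\ldots,C_{r-1}$
on $\{0,1\}\subseteq D$ and an algebra $C_r$ on $D$ by letting every operation
return the meet of its arguments, apart from the following exceptions. In
$C_q$, for $q<r$,
$$
p_s(a,t,b)=b\quad\text{if $s\leq q$, or if $s=q+1$ and $t=a$.}
$$
In $C_r$,
\begin{align*}
p_s(a,t,b)&=b &&\text{if $s<r$ or $t=a$ or $b=1$},\\
l_i(a,1)=e^1_{ij}(a,a,1)&=\lambda_i &&\text{if $a\neq 1$},\\
e^m_{ij}(1,b,b)&=\lambda_j &&\text{if $b\neq 1$},\\
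g(\lambda_1,\lambda_2,a,1)&=1 &&\text{for all $a$}.
\end{align*}

\begin{lem}\label{LEM:ends}
Each $C_q$ satisfies $\Sigma$. For $q<r$, the set
$\{(c,d)\in C_q\times C_{q+1}:c\leq d\}$ is a subuniverse of
$C_q\times C_{q+1}$.
\end{lem}
\begin{proof}
Idempotence is clear. Let $q<r$. In $C_q$, the value $p_s(a,a,b)$ is $b$ for
$s\leq q+1$ and $a\wedge b$ otherwise, while $p_s(a,b,b)$ is $b$ for $s\leq q$
and $a\wedge b$ otherwise. This gives \eqref{EQ:p}, and in
\eqref{EQ:e}--\eqref{EQ:diag} both sides are the meet of the variables.

In $C_r$, \eqref{EQ:p} is immediate. The first line of \eqref{EQ:e} holds by
definition, and both sides of the second line are the meet of the variables.
So are both sides of \eqref{EQ:diag}. Evaluate \eqref{EQ:gate} at $(a,b)$. If
$b=1\neq a$, then it reads $g(\lambda_1,\lambda_2,a,1)=1$, and otherwise both
sides equal $a\wedge b$.

For the last assertion, let $f$ be a basic operation, let $\bar c\leq\bar d$
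componentwise, and assume $f(\bar c)=1$ in $C_q$. Then either all entries of
$\bar c$ are $1$, or $f=p_s$ with $s\leq q+1$ and the last entry of $\bar c$
is $1$. In both cases $f(\bar d)=1$ in $C_{q+1}$.
\end{proof}

The middle of the obstacle consists of pairs $z=(z^+,z^-)\in D\times D$. We
order them by
$$
z\leq w\quad\text{iff}\quad z^+\leq w^+\text{ and }z^-\geq w^-.
$$
This makes $D\times D$ a lattice with largest element $\top=(1,0)$ and smallest
element $\bot=(0,1)$, and the swap $\sigma(z)=(z^-,z^+)$ reverses its order.
Call the nine elements of $\{0,\lambda_1,\lambda_2\}^2$ \emph{neutral}, and let
$M$ consist of these together with $\top$ and $\bot$. The set $M$ is closed
under $\sigma$ and under the monotone operation
$z\sqcap w=(z^+\wedge w^+,z^-\wedge w^-)$. Define on $M$
$$
g(z,w,a,b)=
\begin{cases}
\top&\text{if $b=\top$, $z^+\geq\lambda_1$ and $w^+\geq\lambda_2$},\\
\bot&\text{if $b=\bot$, $z^-\geq\lambda_1$ and $w^-\geq\lambda_2$},\\
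z\sqcap w&\text{otherwise},
\end{cases}
$$
and, for $i,j\in\{1,2\}$, the auxiliary operation
$$
v_{ij}(a,b)=
\begin{cases}
(\lambda_i,\lambda_j)&\text{if $(a,b)=(\bot,\top)$},\\
(\lambda_j,\lambda_i)&\text{if $(a,b)=(\top,\bot)$},\\
\top&\text{if $\top\in\{a,b\}$ and $\bot\notin\{a,b\}$},\\
\bot&\text{if $\bot\in\{a,b\}$ and $\top\notin\{a,b\}$},\\
a\sqcap b&\text{if $a$ and $b$ are neutral}.
\end{cases}
$$

\begin{lem}\label{LEM:M}
The operations $g$ and $v_{ij}$ are idempotent and monotone, and they commute
with $\sigma$. We have $g(z,z,a,b)=z$. If $v=v_{ij}(a,b)$ and $c\in\{a,b\}$,
then $v\wedge c$ and $v\vee c$, computed in $D\times D$, belong to $M$.
\end{lem}
\begin{proof}
Both operations visibly commute with $\sigma$, and $v_{ij}$ is idempotent. If
$z\in M$ and $z^+\geq\lambda_1,\lambda_2$, then $z=\top$. This and its mirror
image give $g(z,z,a,b)=z$. In the definition of $g$, the first condition is
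inherited by larger tuples and the second by smaller ones, so $g$ is monotone.

Let $a\leq a'$ and $b\leq b'$. To prove $v_{ij}(a,b)\leq v_{ij}(a',b')$, we may
assume that $(a,b)$ does not fall under the fourth clause and that $(a',b')$
does not fall under the third. If now $\top\in\{a,b\}$ or $\bot\in\{a',b'\}$,
then $(a,b)=(a',b')$. Otherwise all four elements are neutral, and we use the
monotonicity of $\sqcap$.

The last assertion is trivial if $v$ or $c$ is $\top$ or $\bot$. If both are
neutral, then $v=a\sqcap b$, so $v\wedge c=(v^+,c^-)$ and $v\vee c=(c^+,v^-)$
are neutral.
\end{proof}

We can now define algebras $M_1,\ldots,M_{m-1}$ on $M$. In each of them, $g$ is
the operation above, and every $p_s$ and $l_i$ is the projection onto its last
argument. With $v=v_{ij}(a,b)$, we put
\begin{align*}
e^1_{ij}(a,t,b)&=b\ \text{ if $t=a$,}&&\text{and }v*b\text{ otherwise};\\
e^m_{ij}(a,t,b)&=a\ \text{ if $t=b$,}&&\text{and }v*a\text{ otherwise};\\
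\text{for $m=3$:}\quad e^2_{ij}(a,t,b)&=v*b\ \text{ if $t=a$,}&&\text{and }v*a\text{ otherwise}.
\end{align*}
For $m=2$, the expression $v*c$ simply means $v$. For $m=3$, the symbol $*$
means $\wedge$ in $M_1$ and $\vee$ in $M_2$.

\begin{lem}\label{LEM:middle}
The algebras $M_1,\ldots,M_{m-1}$ satisfy $\Sigma$. The sets
$$
L=\{(c,z):c\leq z^+\}\qquad\text{and}\qquad L'=\{(z,c):c\leq z^-\}
$$
are subuniverses of $C_r\times M_1$ and of $M_{m-1}\times C_r$, respectively.
If $m=3$, then the order of $M$ is a subuniverse of $M_1\times M_2$.
\end{lem}
\begin{proof}
Idempotence, \eqref{EQ:p} and \eqref{EQ:e} can be read off the definitions,
using Lemma \ref{LEM:M}. The equation $g(z,z,a,b)=z$ gives \eqref{EQ:gate} and
\eqref{EQ:diag}.

We check that the basic operations preserve $L$. For $p_s$ and $l_i$ this is
because their value in $C_r$ is at most their last argument.

Consider $g$, applied to $\bar c\in D^4$ and $(z,w,a,b)\in M^4$ which are
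componentwise in $L$. If $\bar c$ is of the form $(\lambda_1,\lambda_2,c,1)$,
then $g(z,w,a,b)=\top$. Otherwise $g(\bar c)\leq z^+\wedge w^+\wedge b^+$. The
latter is at most $g(z,w,a,b)^+$ in each of the three cases of the definition,
since $b^+=0$ in the second one.

Finally, let $c\leq a^+$ and $d\leq b^+$, let $u=e^s_{ij}(c,c',d)$ be computed
in $C_r$, and write $v=v_{ij}(a,b)$. We claim that $u\leq v^+$. If $u$ is the
meet of the arguments, then $u\leq a^+\wedge b^+\leq v^+$. If $u$ is the
exceptional value $\lambda_i$ of $e^1_{ij}$, then $b=\top$, so $v$ is $\top$ or
$(\lambda_i,\lambda_j)$. If $u$ is the exceptional value $\lambda_j$ of
$e^m_{ij}$, then $a=\top$, so $v$ is $\top$ or $(\lambda_j,\lambda_i)$. This
proves the claim. Moreover, $u\leq b^+$ when $s<m$, and $u\leq a^+$ when
$s>1$. In $M_1$, the element $e^s_{ij}(a,t,b)$ is $v$, or one of $b$ and
$v\wedge b$ with $s<m$, or one of $a$ and $v\wedge a$ with $s>1$. Hence
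$u\leq e^s_{ij}(a,t,b)^+$, and $L$ is a subuniverse. So is $L'$, because
$\sigma$ is an isomorphism from $M_1$ onto $M_{m-1}$.

Now let $m=3$. The operations $p_s$, $l_i$ and $g$ are monotone and are the
same in $M_1$ and $M_2$. The value $e^s_{ij}(a,t,b)$ is at most $b$,
$v_{ij}(a,b)$, $a$ in $M_1$, and at least $b$, $v_{ij}(a,b)$, $a$ in $M_2$, for
$s=1,2,3$ respectively. These three bounds are monotone in $(a,b)$, so the
order is preserved.
\end{proof}

\begin{prop}\label{PROP:negative}
The variety generated by $C_0\times\cdots\times C_r\times M_1\times\cdots\times M_{m-1}$
satisfies $\Sigma$ and has an obstacle of length $k$.
\end{prop}
\begin{proof}
By Lemmas \ref{LEM:ends} and \ref{LEM:middle}, the variety satisfies $\Sigma$.
Take the $k+1$ algebras
$$
C_0,\ldots,C_r,\quad M_1,\ldots,M_{m-1},\quad C_r,\ldots,C_0.
$$
Link consecutive ones by $\leq$ within the first two groups and by $\geq$
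within the third, and link the groups by $L$ and $L'$. The same two lemmas show
that these relations are subuniverses. Let $(x_i,y_i)$ be $(0,1)$ in the first
group, $(\bot,\top)$ in the second, and $(1,0)$ in the third. Then each
relation contains the three required pairs. A path that starts at $y_0=1$ stays
at $1$ in the first group, is at $\top$ in the second, and is at $0$ in the
third. So it does not end at $x_k=1$.
\end{proof}

\subsection{The cases $n=3$ and $n=4$}
Here we show that two idempotent varieties which are not $n$-permutable have
obstacles with the same underlying sets and relations. We begin with a single
nontrivial idempotent variety. By idempotence, if $S$ is a subuniverse of
$F^2$, then all sets $S[a]$ and $S^{-1}[b]$ are subuniverses of $F$. In
particular, $R$ contains $\{x\}\times F$ and $F\times\{y\}$.

\begin{defn}
A set $\Gamma\subseteq F$ is a \emph{$y$-monoid} iff $y\in\Gamma$ and
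$a(x,a')\in\Gamma$ for all $a,a'\in\Gamma$. A set $\Delta\subseteq F$ is an
\emph{$x$-monoid} iff $x\in\Delta$ and $b(b',y)\in\Delta$ for all
$b,b'\in\Delta$.
\end{defn}

Exchanging $x$ with $y$ and inverting all relations leaves $R$ unchanged and
exchanges the two notions. We refer to this symmetry as \emph{duality}.

\begin{lem}\label{LEM:image}
If $\Gamma$ is a $y$-monoid, then so is $R[\Gamma]$. Dually, if $\Delta$ is an
$x$-monoid, then so is $R^{-1}[\Delta]$.
\end{lem}
\begin{proof}
Clearly $y\in R[\Gamma]$. Let $a\to b$ and $a'\to b'$ with $a,a'\in\Gamma$. The
endomorphism $(c,d)\mapsto(c(x,a'),d(x,b'))$ of $F^2$ sends the generators of
$R$ to $(x,x)$, $(x,b')$ and $(a',b')$, which lie in $R$. Hence
$a(x,a')\to b(x,b')$.
\end{proof}

\begin{lem}\label{LEM:saturate}
Let $\Gamma$ be a $y$-monoid and $\Delta$ an $x$-monoid such that $R$ is
disjoint from $\Gamma\times\Delta$. Then there is a subuniverse $S\supseteq R$
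of $F^2$ which is disjoint from $\Gamma\times\Delta$ and satisfies
$$
(S^{-1}[\Delta]\times F)\cup(F\times S[\Gamma])\subseteq S.
$$
If $\Gamma=\{y\}$, then this inclusion is an equality.
\end{lem}
\begin{proof}
Call a subuniverse $S\supseteq R$ of $F^2$ \emph{stable} iff it is preserved by
all the endomorphisms $(a,b)\mapsto(a(x,u),b(v,y))$, where $u,v\in F$. These
send the generators of $R$ into $R$, so $R$ is stable. By Zorn's lemma, there
is a maximal stable $S$ disjoint from $\Gamma\times\Delta$.

Suppose that $(s,t)\in S$ and $F\times\{t\}\nsubseteq S$. Let $T$ be the
subuniverse generated by $S$ and all pairs $(c,t(v,y))$ with $c,v\in F$. It is
stable and larger than $S$, so it contains some $(a,b)\in\Gamma\times\Delta$.
The endomorphism $(c,d)\mapsto(c(x,s),d)$ maps $S$ into $S$. It also maps each
$(c,t(v,y))$ into $S$, because $S^{-1}[t(v,y)]$ is a subuniverse containing $x$
and $s$. Thus it maps $T$ into $S$, and
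\begin{equation}\label{EQ:back}
(a(x,s),b)\in S.
\end{equation}
If $s$ were in $\Gamma$, then this pair would lie in $\Gamma\times\Delta$.
Therefore $F\times S[\Gamma]\subseteq S$, and dually
$S^{-1}[\Delta]\times F\subseteq S$.

If $\Gamma=\{y\}$, then $a=y$, and \eqref{EQ:back} says that
$s\in S^{-1}[\Delta]$. So every $(s,t)\in S$ satisfies $t\in S[y]$ or
$s\in S^{-1}[\Delta]$.
\end{proof}

\begin{lem}\label{LEM:cross}
Let $\Delta$ be an $x$-monoid disjoint from $R[y]$. Then there are a $y$-monoid
$\Gamma$ disjoint from $\Delta$ and a set $U\subseteq F$ with $x\in U$ and
$y\notin U$ such that $(U\times F)\cup(F\times\Gamma)$ is a subuniverse of
$F^2$.
\end{lem}
\begin{proof}
Apply Lemma \ref{LEM:saturate} to $\{y\}$ and $\Delta$, and put
$U=S^{-1}[\Delta]$ and $G=S[y]$. Then $S=(U\times F)\cup(F\times G)$, where
$x\in U$, $y\notin U$, $y\in G$ and $G\cap\Delta=\emptyset$. Let
$$
\Gamma=\{a\in F:a(u,w)\in G\text{ for all }u\in F\text{ and }w\in G\}.
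$$
Then $y\in\Gamma\subseteq G$. For $a,a'\in\Gamma$, the element $a(x,a')$ is
sent to $a(u,a'(u,w))\in G$ by each of these substitutions, so $\Gamma$ is a
$y$-monoid. Finally, $(U\times F)\cup(F\times\Gamma)$ is the intersection of
the preimages of $S$ under the endomorphisms $(c,d)\mapsto(c,d(u,w))$, where
$u\in F$ and $w\in G$.
\end{proof}

\begin{lem}\label{LEM:normal}
Let $k\in\{2,3\}$, and assume that the variety is not $(k+1)$-permutable. Then
there are a $y$-monoid $\Gamma$, an $x$-monoid $\Delta$, and sets
$U,Z\subseteq F$ with $x\in U\setminus Z$ and $y\in Z\setminus U$, such that
$$
(U\times F)\cup(F\times\Gamma)\qquad\text{and}\qquad(\Delta\times F)\cup(F\times Z)
$$
are subuniverses of $F^2$ and the following holds. If $k=2$, then
$\Gamma\cap\Delta=\emptyset$. If $k=3$, then there is a subuniverse
$S\supseteq R$ of $F^2$, disjoint from $\Gamma\times\Delta$, with $S[a]=S[y]$
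for all $a\in\Gamma$ and $S^{-1}[b]=S^{-1}[x]$ for all $b\in\Delta$.
\end{lem}
\begin{proof}
Let $\Delta_0$ be the set of elements from which $R$ has a path of length $k-1$
to $x$. It is an $x$-monoid by Lemma \ref{LEM:image}, and it is disjoint from
$R[y]$ by Fact \ref{FACT:HM}. Lemma \ref{LEM:cross} yields $U$ and a $y$-monoid
$\Gamma$ disjoint from $\Delta_0$. Put $\Gamma_0=\Gamma$ if $k=2$, and
$\Gamma_0=R[\Gamma]$ if $k=3$. Then $\Gamma_0$ is a $y$-monoid disjoint from
$R^{-1}[x]$. The dual of Lemma \ref{LEM:cross} yields $Z$ and an $x$-monoid
$\Delta$ disjoint from $\Gamma_0$. This settles the case $k=2$. If $k=3$, then
$R$ is disjoint from $\Gamma\times\Delta$, and Lemma \ref{LEM:saturate}
provides $S$.
\end{proof}

\begin{prop}\label{PROP:positive}
Let $k\in\{2,3\}$, and let $\V$ and $\W$ be idempotent varieties which are not
$(k+1)$-permutable. Then $\V\vee\W$ has an obstacle of length $k$.
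\end{prop}
\begin{proof}
Apply Lemma \ref{LEM:normal} to both varieties. Objects belonging to $\W$ will
carry a prime. Fix an infinite cardinal $\kappa\geq|F|,|F'|$. We construct
obstacles $(A_i,R_i)$ in $\V$ and $(A_i',R_i')$ in $\W$, together with
bijections $A_i\to A_i'$ that carry each $R_i$ onto $R_i'$. Transporting the
operations of $\W$ along these bijections then turns the first obstacle into
one in $\V\vee\W$. We describe the obstacle in $\V$; the other one is obtained
by exchanging the roles of $\V$ and $\W$.

Each $A_i$ will be a power of $F$, with the constant tuples of values $x$ and
$y$ as $x_i$ and $y_i$. Let $A_0=A_k=F^\kappa$, and put
$$
U^*=\{f\in A_0:f(0)\in U\},\qquad Z^*=\{f\in A_k:f(0)\in Z\}.
$$
Both sets and their complements have size $2^\kappa$, so we can choose
bijections $A_0\to A_0'$ and $A_k\to A_k'$ matching them with their
counterparts. Given the sets $\Gamma^*\subseteq A_1$ and
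$\Delta^*\subseteq A_{k-1}$ defined below, we let
$$
R_1=(U^*\times A_1)\cup(A_0\times\Gamma^*),\qquad
R_k=(\Delta^*\times A_k)\cup(A_{k-1}\times Z^*).
$$
In both cases below, these are intersections of preimages, under coordinate
projections, of the first two subuniverses in Lemma \ref{LEM:normal}. So they
are subuniverses, and they contain the required pairs. Note that
$R_1[y_0]=\Gamma^*$ and $R_k^{-1}[x_k]=\Delta^*$.

Assume first that $k=2$. Let $A_1=F^\kappa$ and
$$
\Gamma^*=\{f:f(0),f(1)\in\Gamma\},\qquad\Delta^*=\{f:f(0),f(1)\in\Delta\}.
$$
These sets are disjoint, so we have an obstacle. Each of $\Gamma^*$, $\Delta^*$
and $A_1\setminus(\Gamma^*\cup\Delta^*)$ has size $2^\kappa$; the third
contains all $f$ with $f(0)=x$ and $f(1)=y$. Any bijection $A_1\to A_1'$
matching the three sets with their counterparts finishes the proof.

Now assume that $k=3$. Let $A_1=A_2=F^{F'\times\kappa}$ and
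$$
\Gamma^*=\{f\in A_1:f(y',0)\in\Gamma\},\qquad
\Delta^*=\{h\in A_2:h(x',0)\in\Delta\}.
$$
Let $R_2$ consist of all $(f,h)$ such that $(f(u,\xi),h(v,\eta))\in S$ whenever
$(u,v)\in(F')^2\setminus S'$ and $\xi,\eta<\kappa$. This is a subuniverse
containing the required pairs. It is disjoint from $\Gamma^*\times\Delta^*$
because $(y',x')\notin S'$. So we have an obstacle.

For $P,Q\subseteq F\times F'$, write $P\perp Q$ iff for all $(a,u)\in P$ and
$(b,v)\in Q$ we have $(a,b)\in S$ or $(u,v)\in S'$. Associate a subset of
$F\times F'$ with each element $f$ of $A_1$ or $A_2$, and with each element
$f'$ of $A_1'$ or $A_2'$, by
$$
P_f=\{(f(u,\xi),u):u\in F',\ \xi<\kappa\},\qquad
P_{f'}=\{(a,f'(a,\xi)):a\in F,\ \xi<\kappa\}.
$$
In either obstacle, a pair $(f,h)$ belongs to the middle relation iff
$P_f\perp P_h$. Write $P\equiv\tilde P$ iff $P\perp Q$ and $\tilde P\perp Q$
are equivalent for all $Q$. We claim that the following hold for every
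$\equiv$-class $\mathcal P$.
\begin{enumerate}
\item[(i)] There are exactly $2^\kappa$ elements $f\in A_1\setminus\Gamma^*$
with $P_f\in\mathcal P$.
\item[(ii)] The number of $f\in\Gamma^*$ with $P_f\in\mathcal P$ is $2^\kappa$
if some member of $\mathcal P$ contains $(y,y')$, and $0$ otherwise.
\end{enumerate}

Since $S[x]=F$ and $S'[x']=F'$, pairs of the form $(x,u)$ or $(a,x')$ have no
influence on the class of a set. Given $P\in\mathcal P$, choose $f$ so that for
each $u\neq x'$, the range of $f(u,\cdot)$ is $\{x\}\cup\{a:(a,u)\in P\}$. Then
$P_f\equiv P$, and $f(x',\cdot)$ can be chosen in $2^\kappa$ ways. We can
require $f(y',0)=x$, which proves (i), since $x\in\Delta$ and $(x,x)\in S$
imply $x\notin\Gamma$. If $(y,y')\in P$, we can require $f(y',0)=y$ instead.
Conversely, if $f\in\Gamma^*$, then $P_f$ contains some $(a,y')$ with
$a\in\Gamma$, and $S[a]=S[y]$ gives $P_f\equiv P_f\cup\{(y,y')\}$. This proves
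(ii).

The numbers in (i) and (ii) are described symmetrically in $\V$ and $\W$, so
they are the same for $A_1'$. Hence there is a bijection $A_1\to A_1'$ which
matches $\Gamma^*$ with its counterpart and preserves the $\equiv$-class of
$P_f$. Dually, there is a bijection $A_2\to A_2'$ which matches $\Delta^*$ with
its counterpart and preserves the set $\{P:P\perp P_h\}$. These bijections
carry $R_1,R_2,R_3$ onto $R_1',R_2',R_3'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
The case $n=2$ is contained in \cite{GMZ22}. For $n\in\{3,4\}$, combine
Proposition \ref{PROP:positive} with Lemma \ref{LEM:obstacle}. For $n\geq 5$,
the variety of Proposition \ref{PROP:negative} is idempotent and is not
$n$-permutable by Lemma \ref{LEM:obstacle}. Its join with any variety having a
majority term is $n$-permutable by Lemma \ref{LEM:join}. Taking distributive
lattices as the second variety shows that primeness fails.
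\end{proof}

\section{Final remarks and outlook}

The two halves of the proof meet at the same place. Lemma \ref{LEM:cross}
turns the first and the last relation of an obstacle into crosses, that is,
relations of the form $(U\times B)\cup(A\times\Gamma)$. For $k\leq 3$, every
algebra of the obstacle is adjacent to one of these two relations. For $k=4$
the middle algebra is adjacent to neither, and our counterexample makes use of
this: the set $M$ has an element $z$ with $z^+\geq\lambda_i$ and
$z^-\geq\lambda_j$ for each pair $i,j$, but none that serves all four pairs. In
particular, the requirement $r\geq 1$ cannot be dropped. If we delete
\eqref{EQ:p} and put $y$ on the right side of \eqref{EQ:gate}, then Lemma
\ref{LEM:join} remains valid with $k=m$. By Theorem \ref{THM:main}, the
resulting identities imply $(m+1)$-permutability by themselves.

By \cite{VW14}, an idempotent variety whose join with distributive lattices is
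$n$-permutable is itself $N$-permutable for some $N$. Our theorem shows that
one can take $N=n$ when $n\leq 4$, and not in general when $n\geq 5$. We do not
know whether $N$ can be bounded at all in the first remaining case.

\begin{prob}
Is there an $N$ such that every idempotent variety whose join with the variety
of distributive lattices is $5$-permutable is itself $N$-permutable?
\end{prob}

\end{document}
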